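\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\Lw}{L^1(G,\omega)}
\newcommand{\Li}{L^\infty(G,1/\omega)}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Beurling algebras]{Weak amenability of Beurling algebras beyond IN groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepelska and Zhang proved that, on an IN group $G$, a non-zero continuous homomorphism $G\to\bC$ dominated by $\omega(x)\omega(x^{-1})$ prevents $\Lw$ from being weakly amenable. We prove this for every weight on a Lie group or an almost connected group, and for every symmetric weight on an arbitrary locally compact group. We show by a metabelian example that it is false without any hypothesis. We then characterize weak amenability of $\Lw$ for all weights on all connected locally compact groups: no non-zero homogeneous quasimorphism may be dominated by $\omega(x)\omega(x^{-1})$, and conjugacy of sets of positive measure must be witnessed by elements on which $\omega(x)\omega(x^{-1})$ is uniformly bounded. This yields weakly amenable Beurling algebras, with weights that are not diagonally bounded, on the $\boldsymbol{ax+b}$ group and the Heisenberg group.
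\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with identity $e$ and a fixed left Haar measure. A \emph{weight} on $G$ is a continuous function $\omega:G\to(0,\infty)$ with $\omega(xy)\le\omega(x)\omega(y)$. We do not assume that it is bounded away from zero. The \emph{Beurling algebra} $\Lw$ is the convolution algebra of functions $f$ with $f\omega\in L^1(G)$. Its dual $\Li$ has the norm $\|f\|=\|f/\omega\|_\infty$. The algebra is \emph{weakly amenable} if all bounded derivations from it into its dual are inner. Put
\[
\omega^*(x)=\omega(x)\omega(x^{-1})\qquad(x\in G).
\]
Then $\omega^*\ge1$ is a symmetric weight. We call a function $\Phi$ on $G$ \emph{dominated} if $|\Phi|/\omega^*$ is bounded. The weight $\omega$ is \emph{diagonally bounded} if $\omega^*$ is bounded.

Johnson \cite{J} proved that $L^1(G)$ is always weakly amenable, and Despi\'c and Ghahramani \cite{DG} found a short proof. The conclusion persists for diagonally bounded weights \cite{P,S}. After work of Bade, Curtis and Dales \cite{BCD} and Gr{\o}nb{\ae}k \cite{G}, Zhang settled the commutative case.

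\begin{theorem}[{\cite[Theorem 3.1]{Z}}]\label{Zhang}
For Abelian $G$, the algebra $\Lw$ is weakly amenable exactly when no non-zero continuous homomorphism $G\to\bC$ is dominated.
\end{theorem}

Shepelska and Zhang extended one implication to IN groups, that is, to groups having a compact conjugation invariant neighborhood of $e$.

\begin{theorem}[{\cite[Theorem 2.2]{SZ}}]\label{SZ}
If $G$ is an IN group and some non-zero continuous homomorphism $G\to\bC$ is dominated, then $\Lw$ is not weakly amenable.
\end{theorem}

The other implication fails for non-commutative groups, as examples in \cite{B,S,SZ} show. Indeed, it is remarked in \cite{Z,SZ} that no non-trivial non-commutative weakly amenable Beurling algebra was known. Mehdipour and Rejali \cite{MR} have since expressed weak amenability, for any $G$, as the requirement that the kernel of every bounded derivation have the form $f(xy)-f(yx)$ with $f\in\Li$. This leaves the problem of deciding for which weights the requirement is met. In this paper we determine whether Theorem~\ref{SZ} needs a hypothesis on $G$, and we solve that problem for connected groups.

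In Section~\ref{obs} we show that weak amenability forces conjugacy to be witnessed, locally, by elements on which $\omega^*$ is bounded. We deduce that Theorem~\ref{SZ} holds whenever $G$ has a compact normal subgroup with Lie quotient, and thus for all Lie groups and all almost connected groups. It also holds on every locally compact group if $\omega$ is symmetric (Theorem~\ref{main1}).

In Section~\ref{td} we prove that the hypothesis on $G$ cannot simply be deleted. There is a weakly amenable Beurling algebra on a totally disconnected metabelian group which has a non-zero dominated continuous homomorphism (Theorem~\ref{main2}).

In Section~\ref{conn} we give two conditions on $\omega^*$ which together imply weak amenability on every locally compact group (Theorem~\ref{suff}). We prove that both are necessary when $G$ is connected (Theorem~\ref{main3}). For Abelian groups they reduce to the condition in Theorem~\ref{Zhang}. They are not necessary in general, and we do not obtain a characterization for disconnected groups.

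In Section~\ref{ex} we apply this result. We list all weights giving weakly amenable algebras on the $\boldsymbol{ax+b}$ group and on connected semisimple Lie groups with finite center, and we treat examples on the Heisenberg group and the universal cover of $SL_2(\bR)$.

\section{Obstructions to weak amenability of $\Lw$}\label{obs}

We write $|E|$ for the Haar measure of a set $E\subset G$, and
\[
C_B=\bigcup_{g\in G}gBg^{-1},\qquad S_C=\{s\in G:\omega^*(s)\le C\},\qquad (T_xf)(z)=f(xzx^{-1}).
\]
Thus $T_{xy}=T_yT_x$. Measurable functions are identified when they agree locally almost everywhere. Those with values in $[-\infty,\infty]$ then form a complete lattice, on which each $T_x$ acts as an automorphism. Since $x^{-1}=(yx)^{-1}y=y(xy)^{-1}$, we have
\begin{equation}\label{basic}
\omega^*(x)\le\omega(x)\omega(y)\min\bigl\{\omega((yx)^{-1}),\,\omega((xy)^{-1})\bigr\}\qquad(x,y\in G).
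\end{equation}

By \cite[Lemma 2.1]{SZ}, a measurable function $\alpha$ on $G\times G$ satisfying
\begin{equation}\label{kernel}
|\alpha(x,y)|\le M\omega(x)\omega(y),\qquad \alpha(xy,z)=\alpha(x,yz)+\alpha(y,zx)
\end{equation}
is the kernel of a bounded derivation $\Lw\to\Li$. The inner derivation $\ad_f:h\mapsto f\cdot h-h\cdot f$ has kernel $f(xy)-f(yx)$. Our first lemma uses a variant of the kernel in the proof of Theorem~\ref{SZ}.

\begin{lemma}\label{near}
Suppose that $\Lw$ is weakly amenable. Let $Y\neq\emptyset$ be an open conjugation invariant set on which $\omega(z)$ and $\omega(z^{-1})$ are bounded, and let $\Phi:G\to\bR$ be continuous and dominated. Suppose that there is a Borel function $\beta:G\times Y\to\bR$ with
\begin{equation}\label{beta}
\beta(xy,z)=\beta(x,yzy^{-1})+\beta(y,z),\qquad \sup_{x\in G,\,z\in Y}|\beta(x,z)-\Phi(x)|<\infty.
\end{equation}
Then $\Phi$ is bounded.
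\end{lemma}

\begin{proof}
Put $\alpha(x,y)=\beta(x,yx)$ if $yx\in Y$, and $\alpha(x,y)=0$ otherwise. Then \eqref{kernel} follows from \eqref{basic} and \eqref{beta}. Hence $\alpha(x,y)=f(xy)-f(yx)$ locally almost everywhere, for some $f\in\Li$. As $\omega$ is bounded on $Y$, the function $(x,y)\mapsto\Phi(x)$ is essentially bounded on the open set $\{(x,y):yx\in Y\}$. By continuity it is bounded there, and this set projects onto $G$.
\end{proof}

The next lemma is the main tool. Testing weak amenability on kernels $\psi(xy)-\psi(yx)$ with $\psi$ of logarithmic size is an idea of Borwick \cite{B}, developed in \cite{S} and \cite[Theorem 2.3]{SZ}. Here $\psi$ is built from an arbitrary set $E$, and the estimate is uniform in $E$.

\begin{lemma}\label{local}
Suppose that $\Lw$ is weakly amenable. For every $R\ge1$ there is $C$ with the following property. If $E$ is compact, $|E|>0$, $g\in G$, and
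\[
\omega(z),\ \omega(z^{-1}),\ \omega(gzg^{-1})\le R\qquad(z\in E),
\]
then $|sEs^{-1}\cap gEg^{-1}|>0$ for some $s\in S_C$.
\end{lemma}

\begin{proof}
The map $f\mapsto\ad_f$ is onto the Banach space of bounded derivations. By the open mapping theorem there is $K$ such that every $\psi\in\Li$ is a sum $f+\tau$ with $\|f\|\le K\|\ad_\psi\|$ and $\ad_\tau=0$. Then $T_g\tau=\tau$, so
\begin{equation}\label{omt}
|T_g\psi-\psi|\le K\|\ad_\psi\|\,(\omega+T_g\omega)\qquad(g\in G).
\end{equation}

For $x\in G$ let $m_x$ equal $\omega^*(x)$ on $xEx^{-1}$ and $\infty$ elsewhere. Let $m\ge1$ be the lattice infimum of the $m_x$. We have
\begin{equation}\label{m}
T_um\le\omega^*(u)\,m\quad(u\in G),\qquad \omega(z^{-1})\le R\,m(z).
\end{equation}
The first inequality comes from $T_um_x\le\omega^*(u)m_{u^{-1}x}$, and the second holds for each $m_x$. In particular $Y=\{m<\infty\}$ is conjugation invariant up to locally null sets. For $w\in E$ and $n\ge1$,
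\[
1\le\omega(w^n)\omega(w^{-n})\le\omega^*(x)\,\omega(xwx^{-1})^nR^n.
\]
Taking $n$th roots gives $R\omega\ge1$ on each $xEx^{-1}$, and hence on $Y$.

Fix $u\in G$ and put $t=R\omega(u)\omega(v)$. By \eqref{basic} and \eqref{m}, for locally almost all $v$ with $vu\in Y$,
\[
m(uv)\le t\,m(vu)^2,\qquad m(vu)\le t\,m(uv)^2,\qquad t\ge R\omega(vu)\ge1.
\]
So $\lambda=1+\log m$ satisfies $\lambda(uv)\le(2+\log t)\lambda(vu)$, and likewise with $uv$ and $vu$ interchanged. Therefore
\[
|\log\lambda(uv)-\log\lambda(vu)|\le\log(2+\log t)\le t.
\]
Let $\psi_N=\min\{\log\lambda,N\}$ on $Y$ and $\psi_N=0$ off $Y$. This function is in $\Li$, since $\omega\ge1/R$ on $Y$. The last estimate says that $\|\psi_N\cdot\delta_u-\delta_u\cdot\psi_N\|\le R\omega(u)$ for all $u$. Integrating, we get $\|\ad_{\psi_N}\|\le R$.

On $E$ we have $m\le\omega^*(e)$, so \eqref{omt} gives
\[
T_g\psi_N\le\log(1+\log\omega^*(e))+2KR^2\quad\text{on }E.
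\]
Letting $N\to\infty$, we find that $m<C$ on $gEg^{-1}$, where $C$ depends only on $K$, $R$ and $\omega(e)$. If $sEs^{-1}\cap gEg^{-1}$ were null for all $s\in S_C$, then every $m_x$, and hence $m$, would be at least $C$ on $gEg^{-1}$. This is a contradiction.
\end{proof}

In a Lie group, roots close to the identity turn this local statement into a global one. Lie groups may have any number of components.

\begin{proposition}\label{bounded}
Suppose that $G$ has a compact normal subgroup $W$ such that $G/W$ is a Lie group, and that $\Lw$ is weakly amenable. Then $\omega$ is bounded on $C_B$ for some neighborhood $B$ of $e$. If $G$ is connected, then $\omega$ is bounded on $C_B$ for every relatively compact set $B$.
\end{proposition}

\begin{proof}
Let $\pi:G\to G/W$ be the quotient map and $V$ a relatively compact symmetric open neighborhood of the identity in $G/W$. Put $R=\sup_{\pi^{-1}(V)}\omega$ and take $C$ from Lemma~\ref{local}. Let $B$ be the set of $b\in\pi^{-1}(V)$ for which $\pi(b)$ is in the image of the exponential map. It is a neighborhood of $e$.

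Let $b\in B$, $\pi(b)=\exp X$ and $g\in G$. Choose $w$ with $\pi(w)=\exp(X/n)$, where $n$ is so large that $\pi(w)$ and $\pi(gwg^{-1})$ lie in $V$. Lemma~\ref{local} applies to every small compact neighborhood $E$ of $w$. It gives $u,u'\in E$ and $s\in S_C$ with $gu'g^{-1}=sus^{-1}$. Raising to the $n$th power, we get $\omega(g(u')^ng^{-1})\le C\omega(u^n)$. Letting $E$ shrink to $w$ yields
\[
\omega(gw^ng^{-1})\le C\omega(w^n)\le CR.
\]
Since $gbg^{-1}\in gw^ng^{-1}W$, it follows that $\omega\le CR^2$ on $C_B$.

If $G$ is connected, every compact set lies in some $B^n$, and $C_{B^n}\subset(C_B)^n$.
\end{proof}

\begin{theorem}\label{main1}
Let $\omega$ be a weight on a locally compact group $G$, and suppose that some non-zero continuous homomorphism $\Phi:G\to\bC$ is dominated. Then $\Lw$ is not weakly amenable in each of the following cases.
\begin{enumerate}
\item[(a)] The weight is bounded on $C_B$ for some neighborhood $B$ of $e$. This includes all weights on IN groups.
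\item[(b)] The group has a compact normal subgroup with Lie quotient. This includes all Lie groups and, by the Gleason--Yamabe theorem, all almost connected groups.
\item[(c)] The function $\omega(x^{-1})/\omega(x)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\Phi$ is real. Suppose that $\Lw$ is weakly amenable. In case (a) we may take $B$ open and symmetric. Lemma~\ref{near}, with $Y=C_B$ and $\beta(x,z)=\Phi(x)$, shows that $\Phi$ is bounded and hence zero. Case (b) reduces to (a) by Proposition~\ref{bounded}.

In case (c) we have $1+|\Phi|\le M\omega^2$ for some $M$. Choose $r$ so that the open invariant set $Y=\{z:0<\Phi(z)<r\}$ is non-empty, and put $\alpha(x,y)=\Phi(x)\chi_Y(yx)$. If $yx\in Y$, then $|\Phi(x)|\le r+|\Phi(y)|$, so
\[
|\Phi(x)|^2\le(1+|\Phi(x)|)(1+r)(1+|\Phi(y)|)\le(1+r)M^2\omega(x)^2\omega(y)^2.
\]
Hence $\alpha$ satisfies \eqref{kernel}. But $\alpha(x,y)+\alpha(y,x)=\Phi(yx)\chi_Y(yx)$ is positive on a non-empty open set, whereas kernels of inner derivations are antisymmetric.
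\end{proof}

\section{A totally disconnected metabelian group}\label{td}

We begin with a test for weak amenability. By a \emph{normalized cocycle} we mean a map $c$ from $G$ to the real measurable functions on $G$ such that
\begin{equation}\label{cocycle}
c(xy)=T_yc(x)+c(y),\qquad |c(x)(z)|\le\omega(x)\omega(zx^{-1})\qquad(x,y\in G).
\end{equation}
In particular $|c(x)|\le\omega^*(x)\,\omega$. The following is the supremum argument of Despi\'c and Ghahramani \cite{DG}, with a penalty term added.

\begin{lemma}\label{test}
Suppose that for every normalized cocycle $c$ there is $K$ such that $|c(x)|\le K(\omega+T_x\omega)$ for all $x\in G$. Then $\Lw$ is weakly amenable.
\end{lemma}

\begin{proof}
Let $D:\Lw\to\Li$ be a bounded derivation. Since $\Lw$ has a bounded approximate identity, $D$ extends to a bounded derivation on the weighted measure algebra, and $D(h)=\int h(x)D(\delta_x)\,dx$ in the weak$^*$ sense (see \cite[Section 2.9]{D} or \cite{DG}). Put $c(x)(z)=D(\delta_x)(zx^{-1})$. The derivation identity becomes the identity in \eqref{cocycle}, so the real and imaginary parts of $c$ are multiples of normalized cocycles. If $c(x)=T_xf-f$ for all $x$, with $f\in\Li$, then $D=\ad_f$. It therefore suffices to find such an $f$ for a normalized cocycle $c$.

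Let $f$ be the lattice supremum of the functions $-c(x)-KT_x\omega$, $x\in G$. The hypothesis gives $f\le K\omega$, and the term $x=e$ gives $f\ge-K\omega$. Finally,
\[
T_yf=\sup_x\bigl(c(y)-c(xy)-KT_{xy}\omega\bigr)=c(y)+f.\qedhere
\]
\end{proof}

Let $A=\bigoplus_{i\ge1}\bZ/3\bZ$ be discrete, and let the compact group $U=\prod_{i\ge1}\{\pm1\}$ act on $A$ coordinatewise. For the rest of this section,
\[
G=(A\rtimes U)\times\bZ,\qquad (a,\eps,n)(b,\eta,m)=(a+\eps b,\eps\eta,n+m).
\]
This group is second countable, totally disconnected and metabelian. Put $I_n=\emptyset$ for $n\ge0$, and $I_n=\{i\ge1:2^{5i}\le1+|n|\}$ for $n<0$. For $x=(a,\eps,n)$ define
\[
d(x)=\#(\supp a\,\triangle\, I_n),\qquad \omega(x)=4(1+|n|)^{2/5}\,2^{d(x)}.
\]

\begin{theorem}\label{main2}
The function $\omega\ge1$ is a weight on $G$, and the continuous homomorphism $\Phi(a,\eps,n)=n$ satisfies $|\Phi|\le\omega^*$. Nevertheless $\Lw$ is weakly amenable. Thus Theorem~\ref{SZ} is false for general locally compact groups.
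\end{theorem}

\begin{proof}
\emph{Step 1: the weight.} The function $\omega$ is locally constant. The sets $I_n$ are nested, $2^{\#I_n}\le(1+|n|)^{1/5}$, and $2^{\#I_n}\ge\frac12(1+|n|)^{1/5}$ for $n\le0$.

Let $x=(a,\eps,n)$ and $y=(b,\eta,m)$. The set $\supp(a+\eps b)$ differs from $\supp a$ only inside $\supp b$, and from $\supp b$ only inside $\supp a$. So the two factors play the same role below, and we may assume $|m|\le|n|$. Then
\[
d(xy)\le d(x)+d(y)+\#I_m+\#(I_n\triangle I_{n+m}).
\]
If $|m|\le|n|/2$, the last term is at most $1$. Otherwise
\[
2^{\#(I_n\triangle I_{n+m})}\le(1+2|n|)^{1/5}\le2(1+|m|)^{1/5}.
\]
In both cases $2^{d(xy)}\le2(1+|m|)^{2/5}2^{d(x)+d(y)}$. As $(1+|n+m|)^{2/5}\le2(1+|n|)^{2/5}$, we obtain $\omega(xy)\le\omega(x)\omega(y)$.

Since $x^{-1}=(-\eps a,\eps,-n)$, we have $d(x)+d(x^{-1})\ge\#(I_n\triangle I_{-n})=\#I_{-|n|}$. Hence $\omega^*(x)\ge8(1+|n|)\ge|\Phi(x)|$.

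\emph{Step 2: conjugation.} A computation gives
\[
(b,\eta,n)(a,\eps,m)(b,\eta,n)^{-1}=(\eta a+(1-\eps)b,\eps,m).
\]
Put $J(\eps)=\{i:\eps_i=-1\}$. Conjugation by $A$ can change the coordinates of $a$ in $J(\eps)$ arbitrarily, subject to finite support, and fixes the others. Conjugation by $U$ changes signs and preserves $\omega$.

Let $U_0\subset U$ consist of the sequences that are eventually $1$. Then $\Gamma=A\rtimes U_0$ is a countable torsion group. Let $t$ be the generator $1$ of the factor $\bZ$, and let $c$ be a normalized cocycle. Choose representatives of the functions $c(x)$ for $x$ in the countable group $\Gamma\times\bZ$. There is a conull set $X$, invariant under conjugation by $\Gamma$, at every point of which \eqref{cocycle} holds for these representatives and $J(\eps)$ is infinite.

\emph{Step 3: $c(t)=0$.} Since $t$ is central, $c(t^n)=nc(t)$. Comparing $c(tx)$ with $c(xt)$ shows that $c(t)$ is constant on each $\Gamma$-orbit in $X$. Fix $z=(a,\eps,m)\in X$ and write $J=J(\eps)$. For $n>|m|$ choose an $A$-conjugate $z'=(a',\eps,m)$ of $z$ with $\supp a'\cap J=I_{m-n}\cap J$. Then
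\[
d(z't^{-n})\le\#\supp a+\#I_{m-n}-\#(I_{m-n}\cap J),
\]
and therefore
\[
n|c(t)(z)|=|c(t^n)(z')|\le\omega(t^n)\omega(z't^{-n})\le16\,(1+n+|m|)\,2^{\#\supp a-\#(I_{m-n}\cap J)}.
\]
Because $J$ is infinite, the right side is $o(n)$. So $c(t)(z)=0$.

\emph{Step 4: the estimate on $\Gamma$.} For $z\in X$, the map $x\mapsto c(x)(z)$ is a homomorphism on the centralizer of $z$ in $\Gamma$. It vanishes there, since $\Gamma$ is a torsion group. Hence, for $x\in\Gamma$, the number $c(x)(z)$ depends only on $z$ and $z'=xzx^{-1}$. Denote it by $\kappa(z,z')$. On each orbit, $\kappa(z,z'')=\kappa(z,z')+\kappa(z',z'')$.

Call $z=(a,\eps,m)$ \emph{reduced} if $\supp a\cap J(\eps)=I_m\cap J(\eps)$. If $z$ is not reduced, conjugation by a suitable $b\in A$ with one-point support lowers $d(z)$ by one, and so halves $\omega(z)$. Such an element has $\omega^*(b)=64$. Repeating this, we reach a reduced $z_*$ with $\omega(z_*)\le\omega(z)$ and
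\[
|\kappa(z,z_*)|\le64\bigl(1+\tfrac12+\tfrac14+\cdots\bigr)\omega(z)=128\,\omega(z).
\]
If $z'$ is in the orbit of $z$, the $A$-components of $z_*$ and $z'_*$ have the same support. Thus $z_*$ and $z'_*$ are conjugate under some $\eta\in U_0$. Since $\omega^*(\eta)=16$, we get $|\kappa(z_*,z'_*)|\le16\omega(z)$. Altogether,
\[
|c(x)|\le144(\omega+T_x\omega)\qquad(x\in\Gamma).
\]

\emph{Step 5: conclusion.} Any $x\in G$ has the form $b\eta t^n$ with $b\in A$ and $\eta\in U$. By Step 3, $c(x)=T_\eta c(b)+c(\eta)$. Using Step 4, $T_\eta\omega=\omega$ and $|c(\eta)|\le16\omega$, we obtain $|c(x)|\le160(\omega+T_x\omega)$. Lemma~\ref{test} completes the proof.
\end{proof}

\section{Beurling algebras of connected groups}\label{conn}

A function $q:G\to\bR$ is a \emph{quasimorphism} if its defect
\[
\Delta=\sup_{x,y}|q(xy)-q(x)-q(y)|
\]
is finite. It is \emph{homogeneous} if $q(x^n)=nq(x)$ for all $n\in\bZ$. We use the following standard facts \cite[Chapter 2]{C}. The limit $\lim_nq(x^n)/n$ is a homogeneous quasimorphism within distance $\Delta$ of $q$. A homogeneous quasimorphism is a class function, is zero if it is bounded, and is a homomorphism on every virtually solvable subgroup.

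A homogeneous quasimorphism $\Phi$ with defect $\Delta$ also satisfies
\[
n|\Phi(x)-\Phi(y)|\le\Delta+|\Phi(x^{-n}y^n)|\qquad(n\ge1).
\]
So if $\Phi$ is locally bounded, it is continuous and is constant on the cosets of each compact normal subgroup (compare \cite[Section 7]{BIW}).

Consider the following conditions on a weight $\omega$.
\begin{enumerate}
\item[(Q)] No non-zero continuous homogeneous quasimorphism on $G$ is dominated.
\item[(BC)] There is a constant $C$ such that, for every compact $E\subset G$ with $|E|>0$ and every $g\in G$, some $s$ with $\omega(s)\omega(s^{-1})\le C$ satisfies
\[
|sEs^{-1}\cap gEg^{-1}|>0.
\]
\end{enumerate}
The letters BC stand for bounded conjugators. For solvable groups, (Q) concerns only homomorphisms. For Abelian groups, (BC) is automatic.

\begin{lemma}\label{central}
If \textup{(BC)} holds with constant $C$, then
\[
\omega(gzg^{-1})\le C\omega(z),\qquad\omega(gzg^{-1}z^{-1})\le C^2\qquad(g,z\in G).
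\]
\end{lemma}

\begin{proof}
Every compact neighborhood of $z$ contains points $u,u'$ with $gu'g^{-1}=sus^{-1}$ for some $s\in S_C$. Then $\omega(gu'g^{-1})\le C\omega(u)$, and the first inequality follows by continuity. Using it,
\[
\omega(gu'g^{-1}u^{-1})\le\omega(s)\omega(us^{-1}u^{-1})\le C\omega^*(s)\le C^2,
\]
which gives the second.
\end{proof}

\begin{theorem}\label{suff}
Let $G$ be any locally compact group. If $\omega$ satisfies \textup{(Q)} and \textup{(BC)}, then $\Lw$ is weakly amenable.
\end{theorem}

\begin{proof}
Let $c$ be a normalized cocycle, so that $\|c(x)\|\le\omega^*(x)$ in $\Li$. By Lemma~\ref{central}, $\|T_x\|\le C$ on this space, and $\omega^*(xsx^{-1})\le C^3$ for $s\in S_C$. Applying $c$ to $xs=(xsx^{-1})x$ gives
\[
T_sc(x)-c(x)=T_xc(xsx^{-1})-c(s).
\]
With $M=C^4+C$, we conclude that $\|T_sc(x)-c(x)\|\le M$ for $x\in G$ and $s\in S_C$.

We claim that the same bound holds with any $g\in G$ in place of $s$. If not, then for $f=c(x)$ or $f=-c(x)$ there are a rational $r$ and a compact set $E$ of positive measure on which
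\[
f+M\omega<r<T_gf.
\]
Thus $f>r$ on $gEg^{-1}$. By (BC) there is $s\in S_C$ such that $szs^{-1}\in gEg^{-1}$ for a set of $z\in E$ of positive measure. On that set $T_sf>r>f+M\omega$, a contradiction.

The claim and \eqref{cocycle} give $\|c(xy)-c(x)-c(y)\|\le M$ for all $x,y$. Let $\ell$ be a norm one functional on the real space $\Li$. Then $\ell\circ c$ is a dominated quasimorphism of defect at most $M$. Its homogenization is dominated, hence continuous, hence zero by (Q). So $|\ell(c(x))|\le M$. As $\ell$ was arbitrary, $|c(x)|\le M\omega$, and Lemma~\ref{test} applies.
\end{proof}

This contains the diagonally bounded case and the sufficiency part of Theorem~\ref{Zhang}. For connected groups the converse holds.

\begin{theorem}\label{main3}
Let $G$ be a connected locally compact group and $\omega$ a weight on $G$. Then $\Lw$ is weakly amenable if and only if $\omega$ satisfies \textup{(Q)} and \textup{(BC)}.
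\end{theorem}

The proof needs some structure theory. We write $Z(\cdot)$ for the center. Let $L$ be a connected Lie group with Lie algebra $\fl$. For $z\in L$ let $\fh_z$ be the generalized eigenspace of $\Ad z$ for the eigenvalue $1$. The element $z$ is \emph{regular} if $\dim\fh_z$ is as small as possible. The regular elements form the complement of the zero set of a non-zero analytic function, so they form an open conull set. On this set $\fh_z$ depends continuously on $z$. For regular $z$, the space $\fh_z$ is a Cartan subalgebra, that is, a nilpotent subalgebra equal to its own normalizer \cite[Chapter VII, \S4]{Bou}. The following lemma collects standard consequences.

\begin{lemma}\label{Lie}
Let $z\in L$ be regular, let $\fh=\fh_z$, and let $P$ be the normalizer of $\fh$ in $L$.
\begin{enumerate}
\item[(a)] The nilpotent group $Z(L)\exp\fh$ has finite index in $P$.
\item[(b)] For all $u$ near $z$, the algebra $\fh_u$ is conjugate to $\fh$.
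\item[(c)] We can write $z=m\exp X$, where $\Ad(m)X=X$ and $m^k\in Z(L)$ for some $k\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\fh$ is nilpotent, $H=\exp\fh$ is a subgroup, and it is normal in $P$. Let $L'$ be the analytic subgroup with Lie algebra $[\fl,\fl]$. The Fitting decomposition gives $\fl=\fh+[\fl,\fl]$. Thus $L=HL'$ and $P=H(P\cap L')$.

The derived algebra of a linear Lie algebra is algebraic \cite[Corollary 7.9]{Bo}, so $\Ad L'$ is the identity component of a real algebraic group. Therefore $\Ad(P\cap L')$, the stabilizer of $\fh$ in $\Ad L'$, is an open subgroup of a real algebraic group and has finitely many components. Its Lie algebra lies in $\ad\fh$, because $\fh$ is its own normalizer. Hence $\Ad H$ has finite index in $\Ad P$. The kernel of $\Ad$ is $Z(L)$, and (a) follows.

(b) The operator $\Ad z-1$ is invertible on $\fl/\fh$. So the map $(x,Y)\mapsto xz\exp(Y)x^{-1}$ from $L\times\fh$ to $L$ is a submersion at $(e,0)$. For small $Y\in\fh$, the operator $\Ad(z\exp Y)$ preserves $\fh$ and has no eigenvalue $1$ on $\fl/\fh$. Thus $\fh_{z\exp Y}\subset\fh$, and equality holds by minimality.

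(c) As $z\in P$, part (a) gives $z^k\in Z(L)\exp(kX)$ for some $k\ge1$ and $X\in\fh$. Then $\Ad(z)^kX=X$. Since $\Ad z$ is unipotent on $\fh$, this forces $\Ad(z)X=X$. Take $m=z\exp(-X)$.
\end{proof}

We use two further facts. First, every compact subgroup of a connected Lie group is conjugate into a fixed maximal compact subgroup \cite{I}. Second, a connected locally compact group $G$ has arbitrarily small compact normal subgroups with Lie quotient \cite{MZ}. By Iwasawa's local splitting theorem \cite[Theorem 11]{I}, one such subgroup $W$ can be chosen so that the universal covering $\widetilde L\to L=G/W$ lifts to a homomorphism $\widetilde L\to G$ whose image commutes with $W$. This lift maps $Z(\widetilde L)$ into $Z(G)$. Hence
\begin{equation}\label{center}
Z(G)\text{ maps onto }Z(L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main3}]
Sufficiency is Theorem~\ref{suff}. Suppose that $\Lw$ is weakly amenable, and fix $W$ and $L=G/W$ as above.

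\emph{Proof of \textup{(Q)}.} Let $\Phi$ be a dominated continuous homogeneous quasimorphism with defect $\Delta$. It descends to $L$. We correct it to a cocycle by the usual device of inducing from an amenable subgroup.

Fix a regular element of $L$, with $\fh$ and $P$ as in Lemma~\ref{Lie}. Let $O$ be a relatively compact open neighborhood of it on which (b) holds. The map $z\mapsto\fh_z$ is equivariant and takes $C_O$ into the orbit of $\fh$. It therefore defines an equivariant Borel map $C_O\to L/P$. Composing with a Borel section $L/P\to L$, we obtain a Borel map $\gamma:C_O\to L$ such that
\[
p(x,z):=\gamma(xzx^{-1})^{-1}\,x\,\gamma(z)\in P\qquad(x\in L,\ z\in C_O).
\]
Clearly $p(xy,z)=p(x,yzy^{-1})p(y,z)$. By Lemma~\ref{Lie}(a), $\Phi$ is a homomorphism on $P$. Hence
\[
\beta(x,z)=\Phi(\gamma(xzx^{-1}))+\Phi(p(x,z))-\Phi(\gamma(z))
\]
satisfies the identity in \eqref{beta}. Since $x=\gamma(xzx^{-1})p(x,z)\gamma(z)^{-1}$, we also have $|\beta(x,z)-\Phi(x)|\le2\Delta$.

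Pull $\beta$ back to $G\times Y$, where $Y$ is the preimage of $C_O$ in $G$. By Proposition~\ref{bounded}, $\omega(z)$ and $\omega(z^{-1})$ are bounded on $Y$. Lemma~\ref{near} shows that $\Phi$ is bounded, so $\Phi=0$.

\emph{Proof of \textup{(BC)}.} We first choose the constant. Let $B\subset G$ be a relatively compact symmetric open set with $BW=B$, whose image in $L/Z(L)$ contains a maximal compact subgroup. By \eqref{center},
\begin{equation}\label{torsion}
\text{every element of $G$ whose image in $L/Z(L)$ has finite order lies in $Z(G)C_B$.}
\end{equation}
By Proposition~\ref{bounded}, $R=\sup_{C_B}\omega$ is finite. Take $C$ from Lemma~\ref{local}.

Now let $E$ be compact with $|E|>0$, and let $g\in G$. Consider a compact normal subgroup $W_0\subset W$ such that $\bar G=G/W_0$ is a Lie group, and let $\pi:x\mapsto\bar x$ be the quotient map. Let $\bar E\subset\bar G$ be the set of cosets in which $E$ has relative measure greater than $1/2$. As $W_0$ shrinks, the averages of $\chi_E$ over the cosets converge to $\chi_E$ in $L^1(G)$. So we can fix $W_0$ for which $\bar E$ has positive measure. Choose a regular $z\in\bar G$ each of whose neighborhoods meets $\bar E$ in a set of positive measure.

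Write $z=m\exp X$, with $m^k$ central, as in Lemma~\ref{Lie}(c). The image of $m$ in $L/Z(L)$ has finite order. By \eqref{torsion}, some $m'\in Z(\bar G)m$ lies in the open set $\pi(C_B)$. Take $n\equiv1\pmod k$ so large that
\[
w=m'\exp(X/n)\in\pi(C_B).
\]
Since $m'$ commutes with $\exp(X/n)$ and $m^{n-1}$ is central, we have $z=\zeta w^n$ for some $\zeta\in Z(\bar G)$.

The map $\theta(u)=\zeta u^n$ commutes with conjugation. Its differential at $w$ is singular only if $\Ad w$ has an eigenvalue $\lambda\ne1$ with $\lambda^n=1$. In that case we would have $\dim\fh_w<\dim\fh_z$, which is impossible because $z$ is regular. So $\theta$ is a diffeomorphism from an open neighborhood $O\subset\pi(C_B)$ of $w$ onto a neighborhood of $z$. Choose a compact set $E_1\subset O$ of positive measure with $\theta(E_1)\subset\bar E$.

The compact set $\pi^{-1}(E_1)$ lies in $C_B$, which is symmetric and conjugation invariant. Lemma~\ref{local} therefore gives $s\in S_C$ such that $\bar sE_1\bar s^{-1}\cap\bar gE_1\bar g^{-1}$ has positive measure. Apply $\theta$, which is a diffeomorphism on $\bar gO\bar g^{-1}$. We find that
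\[
\bar s\bar E\bar s^{-1}\cap\bar g\bar E\bar g^{-1}
\]
has positive measure. In each coset belonging to this set, both $sEs^{-1}$ and $gEg^{-1}$ have relative measure greater than $1/2$, because conjugation preserves the normalized Haar measure of $W_0$. By Weil's formula, $|sEs^{-1}\cap gEg^{-1}|>0$. The proof is complete.
\end{proof}

\begin{remark}
The weight in Theorem~\ref{main2} violates (Q). It is unbounded on almost every conjugacy class, so by Lemma~\ref{central} it also violates (BC). Thus neither condition is necessary on general locally compact groups.
\end{remark}

\section{The affine motion group and other Lie groups}\label{ex}

Condition (BC) can often be checked one conjugacy class at a time. Let $Z_G(z)$ denote the centralizer of $z$.

\begin{lemma}\label{pointwise}
Let $G$ be second countable. If there is $C$ such that $G=S_CZ_G(z)$ for almost all $z$, then \textup{(BC)} holds.
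\end{lemma}

\begin{proof}
Let $S$ be the open set $\{\omega^*<C+1\}$, so that $\omega^*$ is bounded on $SS^{-1}$. Suppose that $E$ is compact and that $sEs^{-1}\cap gEg^{-1}$ is null for all $s\in SS^{-1}$. We show that $E$ is null.

Put $E_z=\{x:xzx^{-1}\in E\}$. For $x,y\in S$, the set of $z$ with $x\in E_z$ and $y\in gE_z$ is conjugate to $(yx^{-1})E(yx^{-1})^{-1}\cap gEg^{-1}$, and so is null. By Fubini's theorem, for almost all $z$ one of the sets $E_z\cap S$ and $gE_z\cap S$ is null. Both $E_z$ and $gE_z$ are right invariant under $Z_G(z)$, and countably many translates $Sa$ with $a\in Z_G(z)$ cover $G$. Hence $E_z$ is null for almost all $z$. By Fubini's theorem again, $|E|=0$.
\end{proof}

The group $\boldsymbol{ax+b}$ consists of the pairs $(a,b)$ with $a>0$ and $b\in\bR$, with the usual topology and the product $(a,b)(c,d)=(ac,ad+b)$.

\begin{proposition}\label{affine}
For any weight $\omega$, the algebra $L^1(\boldsymbol{ax+b},\omega)$ is weakly amenable if and only if
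\[
\sup_{b\in\bR}\omega(1,b)<\infty\qquad\text{and}\qquad\sup_{a>0}\frac{|\log a|}{\omega(a,0)\,\omega(a^{-1},0)}=\infty.
\]
\end{proposition}

\begin{proof}
The element $(1,b)$ is the commutator of $(2,0)$ and $(1,b)$. By Lemma~\ref{central}, (BC) implies the first condition. Conversely, the translations act transitively by conjugation on the class of $(a,b)$ when $a\ne1$. So the first condition implies (BC) by Lemma~\ref{pointwise}.

When the first condition holds, $\omega^*(a,b)$ and $\omega^*(a,0)$ are comparable. The group is solvable, and its continuous real homomorphisms are the multiples of $\log a$. Hence (Q) is then the second condition, and Theorem~\ref{main3} applies.
\end{proof}

In particular, the weight $(1+|\log a|)^\alpha$ with $0<\alpha<1/2$ gives a weakly amenable algebra, although it is not diagonally bounded. With the discrete topology, the same weight does not \cite[Proposition 3.2]{SZ}.

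\begin{example}\label{Heis}
Let $G$ be the Heisenberg group $\bR^3$, with product
\[
(u,v,w)(a,b,c)=(u+a,v+b,w+c+ub),
\]
and let $\omega(u,v,w)=(1+|u|)^\alpha(1+|v|)^\beta$ with $\alpha,\beta\ge0$. Then $\Lw$ is weakly amenable if and only if $\alpha\beta=0$ and $\max\{\alpha,\beta\}<1/2$.

Indeed, conjugation by $(u,v,w)$ sends $(a,b,c)$ to $(a,b,c+ub-va)$. If $\alpha\beta>0$, then $u$ and $v$ are bounded on each $S_C$. So (BC) fails for $E=[1,2]^3$ and $g=(u,0,0)$ with $u$ large; this case is also covered by \cite[Proposition 2.4]{SZ}. If $\beta=0$, the subgroup $\{u=0\}$ has weight $1$ and is transitive on every class with $a\ne0$, so (BC) holds. The continuous real homomorphisms are the functions $pu+qv$, so (Q) holds exactly when $\alpha<1/2$. The case $\alpha=0$ is symmetric.
\end{example}

\begin{remark}
It is asserted in \cite[Proposition 4.1(i)]{MR} that weak amenability is preserved when a weight is pulled back along an epimorphism. This would imply some of the examples above, but the assertion is incorrect. The case $0<\alpha,\beta<1/2$ of Example~\ref{Heis} is a counterexample, since that weight comes from a weakly amenable one on $\bR^2$.
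\end{remark}

\begin{proposition}
Let $G$ be a connected semisimple Lie group with finite center. Then $\Lw$ is weakly amenable if and only if $\omega$ is bounded.
\end{proposition}

\begin{proof}
A bounded weight is also bounded away from zero, so Johnson's theorem applies to it. Conversely, suppose that $\Lw$ is weakly amenable. By Theorem~\ref{main3} and Lemma~\ref{central}, $\omega$ is bounded on the set of commutators.

Write $G=K\exp(\mathfrak a)K$ with $K$ compact, and let $\mathcal W$ be the Weyl group. For $X\in\mathfrak a$ we have $\sum_{\sigma\in\mathcal W}\sigma X=0$. Thus $X=\sum_\sigma(X'-\sigma X')$ with $X'=X/\#\mathcal W$. Each $\exp(X'-\sigma X')$ is a commutator, so $\omega$ is bounded on $\exp\mathfrak a$, and hence on $G$.
\end{proof}

The last example shows that quasimorphisms cannot be replaced by homomorphisms in Theorem~\ref{main3}.

\begin{example}
Let $G$ be the universal cover of $SL_2(\bR)$, which has no non-zero homomorphism into $\bC$. The translation number $\rho$ is a continuous homogeneous quasimorphism on $G$ that is non-zero on the center; let $\Delta$ be its defect. For $\alpha\ge0$,
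\[
\omega=(1+\Delta)^\alpha(1+|\rho|)^\alpha
\]
is a weight. Since $G=S_CZ(G)$ for some $C$, it satisfies (BC).

In the Iwasawa decomposition $G=KAN$, elements of $A$ are conjugate to their inverses and elements of $N$ to their squares. So a continuous homogeneous quasimorphism vanishes on $A$ and $N$. It is linear on $K\cong\bR$, and is therefore a multiple of $\rho$. By Theorem~\ref{main3}, $\Lw$ is weakly amenable if and only if $\alpha<1/2$.
\end{example}

\end{document}
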